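\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}

\title{Twisted Poincar\'e duality for quadratic Poisson algebras\\
from Cartan's formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the twisted Poincar\'e duality of Launois and Richard for the algebra $\CC[X_1,\ldots,X_n]$ with Poisson bracket $\{X_i,X_j\}=a_{ij}X_iX_j$. The Poisson boundary and coboundary obey the same Cartan formula, and this forces them to agree up to sign. The only computation involving the coefficients $a_{ij}$ is that of a Lie derivative of the volume form.
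\end{abstract}

\section{Introduction}

A volume form on affine $n$-space matches multiderivations of degree $k$ with differential forms of degree $n-k$. For a given Poisson bracket, the former compute Poisson cohomology and the latter Poisson homology, but the two differentials need not correspond. Already for $\{X_1,X_2\}=X_1X_2$, the homology vanishes in degree $2$ while the cohomology in degree $0$ contains the constants. For $R=\CC[X_1,\ldots,X_n]$ with $\{X_i,X_j\}=a_{ij}X_iX_j$, Launois and Richard removed this defect by changing the coefficients. They obtained a Poisson module $M$ as a semiclassical limit, and proved in \cite[Theorem 3.4.2]{LR} that $HP_k(R,M)\simeq HP^{n-k}(R)$ for all $k$. The purpose of this note is to deduce their theorem from the definitions with almost no computation.

Several proofs are available. The original one expands both differentials as sums over shuffles and matches the terms by reindexing. Luo, Wang and Wu \cite{LWW} extended this computation to all polynomial Poisson algebras and all Poisson modules (see \cite{LWW2} for smooth algebras). For Poisson manifolds, Evens, Lu and Weinstein \cite{ELW} derive a twisted duality from the calculus of the Schouten bracket. This route is quick once one has expressed both differentials through the Poisson bivector, and related the Schouten bracket to contractions and to the exterior differential. Another approach goes through homological algebra over an enveloping algebra, see \cite{Hu99}, \cite{LWZ}. Closest to this note is the work of Xu \cite{Xu} and Huebschmann \cite{Hu98}, \cite{Hu00}, where generators of a Gerstenhaber bracket are matched with connections on a top exterior power. In \cite{Hu00} the two complexes are compared by means of the exterior product, and we use the same pairing.

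Our argument needs neither shuffles nor any of these additional structures, because it never compares the two differentials term by term. Under the pairing, inserting $X_s$ into a multiderivation corresponds to multiplying a form by $dX_s$. The anticommutator of each differential with the relevant operation is a Lie derivative, as one reads off from its definition. It follows that the discrepancy between the two differentials anticommutes with these operations. Each of its values is therefore, up to sign, its value on a form of degree $n+1$, and such a form is zero.

The ingredients are classical. The anticommutation rules are Cartan's formulae (for the Poisson boundary they go back to Koszul \cite{Ko}), and proving an identity between cochains by inserting one argument at a time is a standard device in Lie algebra cohomology, see \cite{CE}, \cite{HS}. Our contribution is the observation that they suffice for the duality. We prove them in the form needed.

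Section 2 contains only the definitions that enter the statement. In Section 3 we prove the duality, at the level of complexes as in \cite{LR}, and then recover the Poisson cohomology of $R$. Throughout, $(a_{ij})$ is any skew-symmetric complex $n\times n$ matrix (in \cite{LR} its entries are integers), and a hat marks an omitted term.

\section{The two Poisson complexes}

\subsection{The algebra and its twisted module}

Let $R=\CC[X_1,\ldots,X_n]$ with $\{X_i,X_j\}=a_{ij}X_iX_j$. The right Poisson module $M$ of \cite[Section 3.1]{LR} is the $R$-module $R$, with the external bracket determined by
\begin{equation}\label{module}
\{m,X_s\}_M=\mu_s m-\{X_s,m\},\qquad\text{where }\ \mu_s:=\Big(\sum_{j=1}^n a_{sj}\Big)X_s .
\end{equation}
To see that this is a Poisson module, put $\Pi=X_1\cdots X_n$. Since $\{X_s,\Pi\}=\mu_s\Pi$, the map $m\mapsto m/\Pi$ identifies $M$ with a Poisson $R$-submodule of the Laurent polynomial algebra.

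\subsection{Homology and cohomology}

Write $\Omega^p$ for the module of K\"ahler $p$-forms of $R$, and identify $M\otimes_R\Omega^p$ with $\Omega^p$. Then $HP_*(R,M)$ is the homology of $\Omega^*$ for the boundary
\begin{equation}\label{boundary}
\begin{aligned}
\partial(m\,df_0\wedge\dots\wedge df_p)={}&\sum_{i}(-1)^i\{m,f_i\}_M\,df_0\wedge\dots\widehat{df_i}\dots\wedge df_p\\
&+\sum_{i<j}(-1)^{i+j}m\,d\{f_i,f_j\}\wedge df_0\wedge\dots\widehat{df_i}\dots\widehat{df_j}\dots\wedge df_p .
\end{aligned}
\end{equation}
Write $\chi^k$ for the module of skew-symmetric multiderivations $R^k\to R$, with $\chi^0=R$. Then $HP^*(R)$ is the cohomology of $\chi^*$ for the coboundary
\begin{equation}\label{coboundary}
\begin{aligned}
(\delta P)(f_0,\dots,f_k)={}&\sum_{i}(-1)^i\{f_i,P(f_0,\dots,\widehat{f_i},\dots,f_k)\}\\
&+\sum_{i<j}(-1)^{i+j}P(\{f_i,f_j\},f_0,\dots,\widehat{f_i},\dots,\widehat{f_j},\dots,f_k).
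\end{aligned}
\end{equation}
Both $\Omega^k$ and $\chi^k$ are zero unless $0\leq k\leq n$.

\section{Twisted Poincar\'e duality}

\subsection{The pairing}

Let $\eta=dX_1\wedge\dots\wedge dX_n$. We define $R$-linear maps $\Phi:\Omega^{n-k}\to\chi^k$ by
\begin{equation}\label{pairing}
\Phi(\omega)(f_1,\dots,f_k)\,\eta=df_k\wedge\dots\wedge df_1\wedge\omega .
\end{equation}
An element of $\chi^k$ is determined by its values on the tuples $(X_{i_1},\dots,X_{i_k})$ with $i_1<\dots<i_k$. For $\Phi(\omega)$ these values are, up to sign, the coefficients of $\omega$ in the standard basis of $\Omega^{n-k}$. Hence $\Phi$ is bijective.

\subsection{Cartan's formulae}

Fix a generator $x=X_s$ and put $\mu=\mu_s$. For a form $\omega$ and a multiderivation $P$, set
$$e\,\omega=dx\wedge\omega,\qquad \iota P=P(x,\cdot,\dots,\cdot),$$
with $\iota=0$ on $\chi^0$. Let $L$ be the usual Lie derivative along $\{x,\cdot\}$. On forms, it is the derivation of degree $0$ of the algebra $\Omega^*$ with $L(f)=\{x,f\}$ and $L(df)=d\{x,f\}$. On multiderivations, it is given by
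$$(LP)(f_1,\dots,f_k)=\{x,P(f_1,\dots,f_k)\}-\sum_{j}P(f_1,\dots,\{x,f_j\},\dots,f_k).$$

\begin{lemma}\label{cartan}
In every degree, we have:
\begin{enumerate}
\item $\iota\delta+\delta\iota=L$;
\item $e\partial+\partial e=\mu-L$;
\item $\iota\Phi=\Phi e$ and $L\Phi=\Phi(L-\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take $f_0=x$ in (\ref{coboundary}). Moving $\{x,f_j\}$ from the first place to the $j$th costs a sign $(-1)^{j-1}$, so the terms with $i=0$ add up to $(LP)(f_1,\dots,f_k)$. The terms with $i>0$ are those of $(\delta\iota P)(f_1,\dots,f_k)$ with the opposite sign: in the first sum the index is shifted by one, and in the second $x$ and $\{f_i,f_j\}$ are interchanged.

2. Let $\omega=m\,df_1\wedge\dots\wedge df_p$ and take $f_0=x$ in (\ref{boundary}). For the same reasons, the terms with $i>0$ add up to $-dx\wedge\partial\omega$, and those with $i=0$ to
$$\{m,x\}_M\,df_1\wedge\dots\wedge df_p-\sum_j m\,df_1\wedge\dots\wedge d\{x,f_j\}\wedge\dots\wedge df_p .$$
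By (\ref{module}), this is $\mu\omega-L\omega$.

3. The first equality is immediate from (\ref{pairing}). Next, $L(dX_j)=a_{sj}(x\,dX_j+X_j\,dx)$. The term $a_{sj}X_j\,dx$ contributes nothing to $L\eta$, because $dx\wedge dx=0$ and $a_{ss}=0$. Thus
\begin{equation}\label{volume}
L\eta=\mu\eta .
\end{equation}
Now put $P=\Phi(\omega)$, apply the derivation $L$ to (\ref{pairing}), and take the coefficient of $\eta$:
\begin{multline*}
\{x,P(f_1,\dots,f_k)\}+\mu P(f_1,\dots,f_k)\\
=\sum_jP(f_1,\dots,\{x,f_j\},\dots,f_k)+\Phi(L\omega)(f_1,\dots,f_k).
\end{multline*}
This says that $LP=\Phi(L\omega-\mu\omega)$.
\end{proof}

\subsection{Duality}

\begin{prop}\label{chainmap}
We have $\delta\Phi=-\Phi\partial$.
\end{prop}

\begin{proof}
Set $E=\delta\Phi+\Phi\partial$. By Lemma \ref{cartan}, for each generator $x$,
$$\iota E+Ee=(\iota\delta+\delta\iota)\Phi+\Phi(e\partial+\partial e)=L\Phi+\Phi(\mu-L)=0 .$$
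Let $\omega\in\Omega^{n-k}$, so that $E(\omega)\in\chi^{k+1}$. Using this relation $k+1$ times, we get
$$E(\omega)(X_{s_0},\dots,X_{s_k})=(-1)^{k+1}E(dX_{s_k}\wedge\dots\wedge dX_{s_0}\wedge\omega).$$
The form on the right has degree $n+1$, so it is zero. Hence $E(\omega)=0$.
\end{proof}

The bijection $\Phi$ therefore carries cycles onto cocycles and boundaries onto coboundaries, which proves the theorem of Launois and Richard.

\begin{theorem}\label{duality}
For every $k\in\mathbb{N}$, the map $\Phi$ induces an isomorphism
$$HP_k(R,M)\simeq HP^{n-k}(R).$$
\end{theorem}

\begin{remark}
On $\chi^k$, the map $\dag$ of \cite{LR} equals $(-1)^{k(k-1)/2}\Phi^{-1}$. So Proposition \ref{chainmap} is exactly the identity $\dag\circ\delta=(-1)^{k+1}\partial\circ\dag$ of \cite[Proposition 3.4.1]{LR}.
\end{remark}

\begin{remark}
The shape of the bracket entered the proof only through (\ref{volume}). For an arbitrary Poisson bracket on $R$, this equality holds with $\mu_s=\sum_j\partial\{X_s,X_j\}/\partial X_j$. Let $N$ be a right Poisson module, and let $N_t$ be its twist as defined in \cite{LWW}, so that $\{m,X_s\}_{N_t}=\{m,X_s\}_N+m\mu_s$. Take forms and multiderivations with coefficients in $N$, and read $\{f,m\}$ as $-\{m,f\}_N$ for $m\in N$. The argument above then applies unchanged, and gives the duality $HP_k(R,N_t)\simeq HP^{n-k}(R,N)$ of \cite[Theorem 3.5]{LWW}.
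\end{remark}

\subsection{Recovering the Poisson cohomology}

In \cite{LR} the duality serves to retrieve a computation of Monnier \cite{Mo}. We include this application for completeness, using the same grading as \cite{LR}. For $\alpha\in\mathbb{N}^n$ and $\beta\in\{0,1\}^n$, let $X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$, let $dX^\beta$ be the ordered product of the $dX_i$ with $\beta_i=1$, and give $X^\alpha dX^\beta$ the weight $\alpha+\beta$. Put
$$\lambda_i(\gamma)=\sum_{j=1}^n a_{ij}(\gamma_j-1),\qquad
C=\{\gamma\in\mathbb{N}^n\mid \gamma_i\lambda_i(\gamma)=0\text{ for all }i\}.$$

\begin{corol}
For every $k$, we have
$$HP^k(R)\simeq\bigoplus_{\substack{|\beta|=n-k\\ \alpha+\beta\in C}}\CC\,X^\alpha dX^\beta .$$
\end{corol}

\begin{proof}
Let $\omega=X^\alpha dX_{i_0}\wedge\dots\wedge dX_{i_p}$ have weight $\gamma$, and let $\omega_r$ be obtained from $\omega$ by replacing $dX_{i_r}$ with $X_{i_r}$. In $-\partial\omega$, the index $r$ of the first sum of (\ref{boundary}) contributes $(-1)^r\lambda_{i_r}(\alpha)\omega_r$, and the pair $r<t$ of the second contributes $(-1)^ra_{i_ri_t}\omega_r+(-1)^ta_{i_ti_r}\omega_t$. So
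$$-\partial\omega=\sum_r(-1)^r\lambda_{i_r}(\gamma)\,\omega_r .$$
In other words, in weight $\gamma$ the map $-\partial$ is the contraction with $\sum_i\lambda_i(\gamma)X_i\frac{\partial}{\partial X_i}$. It vanishes there if $\gamma\in C$.

If $\gamma\notin C$, choose $i$ with $\gamma_i\lambda_i(\gamma)\neq0$. Every monomial form of weight $\gamma$ contains $X_i$ or $dX_i$, so $h(\omega)=X_i^{-1}dX_i\wedge\omega$ preserves the polynomial forms of weight $\gamma$. On these forms $\partial h+h\partial=-\lambda_i(\gamma)\neq 0$, so they contribute no homology. We conclude by Theorem \ref{duality}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CE} C.~Chevalley and S.~Eilenberg, Cohomology theory of Lie groups and Lie algebras, \emph{Trans. Amer. Math. Soc.} \textbf{63} (1948), 85--124.

\bibitem{ELW} S.~Evens, J.-H.~Lu and A.~Weinstein, Transverse measures, the modular class, and a cohomology pairing for Lie algebroids, \emph{Quart. J. Math. Oxford} \textbf{50} (1999), 417--436.

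\bibitem{HS} G.~Hochschild and J.-P.~Serre, Cohomology of Lie algebras, \emph{Ann. of Math.} \textbf{57} (1953), 591--603.

\bibitem{Hu98} J.~Huebschmann, Lie-Rinehart algebras, Gerstenhaber algebras, and Batalin-Vilkovisky algebras, \emph{Ann. Inst. Fourier} \textbf{48} (1998), 425--440.

\bibitem{Hu99} J.~Huebschmann, Duality for Lie-Rinehart algebras and the modular class, \emph{J. Reine Angew. Math.} \textbf{510} (1999), 103--159.

\bibitem{Hu00} J.~Huebschmann, Rinehart complexes and Batalin-Vilkovisky algebras, arXiv:math/0010039.

\bibitem{Ko} J.-L.~Koszul, Crochet de Schouten-Nijenhuis et cohomologie, \emph{Ast\'erisque}, hors s\'erie (1985), 257--271.

\bibitem{LR} S.~Launois and L.~Richard, Twisted Poincar\'e duality for some quadratic Poisson algebras, \emph{Lett. Math. Phys.} \textbf{79} (2007), 161--174; arXiv:math/0609390.

\bibitem{LWZ} J.~L\"u, X.~Wang and G.~Zhuang, Homological unimodularity and Calabi-Yau condition for Poisson algebras, arXiv:1608.00172.

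\bibitem{LWW} J.~Luo, S.-Q.~Wang and Q.-S.~Wu, Twisted Poincar\'e duality between Poisson homology and Poisson cohomology, \emph{J. Algebra} \textbf{442} (2015), 484--505; arXiv:1404.5177.

\bibitem{LWW2} J.~Luo, S.-Q.~Wang and Q.-S.~Wu, Poincar\'e duality for smooth Poisson algebras and BV structure on Poisson cohomology, arXiv:2302.08316.

\bibitem{Mo} P.~Monnier, Formal Poisson cohomology of quadratic Poisson structures, \emph{Lett. Math. Phys.} \textbf{59} (2002), 253--267.

\bibitem{Xu} P.~Xu, Gerstenhaber algebras and BV-algebras in Poisson geometry, \emph{Comm. Math. Phys.} \textbf{200} (1999), 545--560.

\end{thebibliography}

\end{document}
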